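\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\begin{document}

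\title[Lower density, doubling, and H\"older cubes]{Lower density, doubling, and\\ H\"older parameterizations by cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badger and Vellis gave conditions on the lower $s$-density under which a Radon measure on $\RR^n$ is carried by or singular to $(1/s)$-H\"older curves. We treat $(m/s)$-H\"older images of the $m$-cube for all $1\leq m\leq s<n$, and determine how the answer depends on the doubling exponent $D$ of the measure. If $(m-1)D\leq m(n-1)$, then the part of the measure carried by such images is exactly the part with positive lower $s$-density. For larger $D$, a Dini condition with exponent $p$ is sufficient, where $1/p=m-(s-m)/(D-n)$. Both the threshold for $D$ and the exponent $p$ are best possible.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A recurring theme in geometric measure theory, from Besicovitch to Preiss \cite{Pre87}, is that the masses of small balls carry information about the sets on which a measure lives. Mart\'in and Mattila \cite{MM93} brought this theme to non-integer dimensions by replacing Lipschitz images with H\"older images. Badger and Vellis \cite{BV19} then extended their framework from $s$-sets to arbitrary Radon measures.

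Throughout, $m$ and $n$ are integers and $1\leq m\leq s<n$. An \emph{$(m/s)$-H\"older $m$-cube} is the image of an $(m/s)$-H\"older map $[0,1]^m\to\RR^n$. A measure is \emph{carried by} a family of sets if it vanishes outside countably many of them, and is \emph{singular to} the family if it vanishes on each of them. We omit $s=n$, since then $[0,1]^n$ is itself an $(m/s)$-H\"older $m$-cube \cite{BP26}. For a Radon measure $\mu$ on $\RR^n$ and $p>0$, put
\[
\theta(x,r):=\frac{\mu(B(x,r))}{r^s},\qquad S_p(x):=\int_0^1\theta(x,r)^{-p}\,\frac{dr}{r}.
\]
If $S_p(x)<\infty$, then $\theta(x,r)\to\infty$ as $r\downarrow0$. Hence this condition weakens as $p$ increases. The principal result of \cite{BV19} is the following.

\begin{theorem}[{\cite[Theorem A and Lemma 6.4]{BV19}}]\label{t:BV}
Let $\mu$ be a Radon measure on $\RR^n$.
\begin{enumerate}
\item The restriction of $\mu$ to $\{x:\liminf_{r\downarrow0}\theta(x,r)=0\}$ is singular to $(m/s)$-H\"older $m$-cubes.
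\item The restriction of $\mu$ to $\{x:S_1(x)<\infty,\ \limsup_{r\downarrow0}\mu(B(x,2r))/\mu(B(x,r))<\infty\}$ is carried by $(1/s)$-H\"older curves.
\end{enumerate}
\end{theorem}

There is a gap between the two hypotheses, and the second conclusion concerns only $m=1$. Both issues are part of the following problem.

\begin{problem}[{identification problem \cite[Problem 1.9]{BV19}}]\label{p:ident}
Identify the part of a Radon measure that is carried by $(m/s)$-H\"older $m$-cubes and the part that is singular to them.
\end{problem}

Badger and Schul \cite{BS17} solved the case $m=s=1$. In that case, Azzam and Mourgoglou \cite{AM16} showed that for doubling measures with connected support, the carried part is simply the part with positive lower density. This part can be nontrivial even when the support is $\RR^n$, by an example of Garnett, Killip, and Schul \cite{GKS10}. For $m=1<s$, Badger, Naples, and Vellis \cite{BNV19} gave sufficient conditions involving flatness.

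Less is known when $m\geq2$ and the measure is not assumed to be absolutely continuous with respect to Hausdorff measure. A theorem of Balka and Keleti \cite{BK24} implies that the part of $\mu$ with upper local dimension less than $s$ is carried by $(m/s)$-H\"older $m$-cubes (see \cite[Corollary 1.2]{Bad26} for the derivation when $s=m$). Thus the problem lies in the critical dimension $s$. The square packing construction of Badger and Schul \cite{BS23} parameterizes trees of sets under a summability condition on $m$-th roots of their branching numbers. Badger \cite{Bad26} used it to construct $m$-rectifiable doubling measures of critical dimension, and notes that a pointwise characterization remains open.

In this paper, we solve Problem \ref{p:ident} for all $m$ and $s$ when the doubling exponent of the measure is at most an explicit threshold. Beyond the threshold, we find the optimal Dini exponent.

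\subsection{Main results and organization of the paper}

We measure doubling as in Vol'berg and Konyagin \cite{VK87}, but we need the condition only asymptotically and pointwise.

\begin{definition}[homogeneous points]\label{d:H}
Let $n\leq D<\infty$. A nonzero Radon measure $\mu$ on $\RR^n$ is \emph{$D$-homogeneous} if there is a constant $C$ such that
\begin{equation}\label{e:hom}
\mu(B(y,t'))\leq C(t'/t)^D\mu(B(y,t))
\end{equation}
for all $y\in\RR^n$ and $0<t\leq t'$. For any Radon measure $\mu$, let $H_D(\mu)$ be the set of $x\in\spt\mu$ for which there is $C=C(x)$ with the following property. For every $\Lambda>1$, there is $r_0>0$ such that \eqref{e:hom} holds whenever $|y-x|<r\leq r_0$ and $r/\Lambda\leq t\leq t'\leq r$. We also put $H_\infty(\mu):=\RR^n$.
\end{definition}

Every doubling measure on $\RR^n$ is $D$-homogeneous for some $D$, and then $H_D(\mu)=\RR^n$. The infimum of these $D$ is the Assouad dimension of $\mu$.

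Our first result closes the gap in Theorem \ref{t:BV} at points where $D$ is not too large.

\begin{maintheorem}[Identification by lower density]\label{thm:A}
Let $1\leq m\leq s<n\leq D<\infty$ and suppose that
\[(m-1)D\leq m(n-1).\]
For every Radon measure $\mu$ on $\RR^n$, the measure
\[\mu\res\Big\{x\in H_D(\mu):\liminf_{r\downarrow0}\theta(x,r)>0\Big\}\]
is carried by $(m/s)$-H\"older $m$-cubes, and the rest of $\mu\res H_D(\mu)$ is singular to them. In particular, a $D$-homogeneous measure is carried by $(m/s)$-H\"older $m$-cubes if and only if its lower $s$-density is positive almost everywhere.
\end{maintheorem}

For measures with support $\RR^n$, this extends the theorem of Azzam and Mourgoglou to all $m$ and $s$. When $m\geq2$, define
\begin{equation}\label{e:p}
D_*:=\frac{m(n-1)}{m-1},\qquad \frac1{p(D)}:=m-\frac{s-m}{D-n}\quad(D_*\leq D\leq\infty).
\end{equation}
Then $D_*>n$ and $1/m\leq p(D)<1$.

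\begin{maintheorem}[Dini condition for $m$-cubes]\label{thm:B}
Let $2\leq m\leq s<n$ and $D_*\leq D\leq\infty$. For every Radon measure $\mu$ on $\RR^n$, the measure
\[\mu\res\{x\in H_D(\mu):S_{p(D)}(x)<\infty\}\]
is carried by $(m/s)$-H\"older $m$-cubes.
\end{maintheorem}

\begin{maintheorem}[Sharpness]\label{thm:C}
Let $2\leq m\leq s<n$, let $D_*<D<\infty$, and let $p>p(D)$. There is a $D$-homogeneous measure $\mu$ on $\RR^n$ such that $S_p<\infty$ $\mu$-almost everywhere and $\mu$ is singular to $(m/s)$-H\"older $m$-cubes.
\end{maintheorem}

Thus Theorem \ref{thm:A} fails for every $D>D_*$. Since $p(D)\to1/m$ as $D\to\infty$, the exponent in Theorem \ref{thm:B} cannot be increased for any $D\in(D_*,\infty]$. Taking $p=1$, we also see that the hypothesis of Theorem \ref{t:BV}(2) yields $m$-cubes for all $D$-homogeneous measures precisely when $D\leq D_*$.

\begin{example}[squares in $\RR^3$]
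Let $2\leq s<3$. A $4$-homogeneous measure on $\RR^3$ is carried by $(2/s)$-H\"older squares if and only if it has positive lower $s$-density almost everywhere. The number $4$ cannot be increased. For $D>4$, the optimal Dini exponent is $(D-3)/(2D-4-s)$.
\end{example}

\begin{remark}
These results do not solve Problem \ref{p:ident} for all Radon measures. At points of $H_D(\mu)$ with $D<\infty$, tangent measures have full support. Hence only the case $D=\infty$ of Theorem \ref{thm:B} applies to measures supported on porous sets.
\end{remark}

The cases of Theorem \ref{thm:B} with $p(D)=1/m$ are elementary, and are close in spirit to square packing. One allots to each dyadic cube $Q\subseteq\RR^n$ a region of volume $\mu(Q)$ in $\RR^m$, and discards thin walls between the regions. The main work is to go past the exponent $1/m$ when $s>m$, which Theorem \ref{thm:A} also requires (see Remark \ref{r:strict}). Now the walls are too large to discard. We spread their images by a random perturbation and reuse them to cover other parts of the measure. Iterating maps that are constant on most of each cube is a familiar device, as in Kaufman's example \cite{Kau79}. The difficulty here is to control where the walls land.

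Part I (\S\S\ref{s:elem}--\ref{s:random}) contains the two parameterization theorems. In Part II (\S\S\ref{s:B}--\ref{s:C}), we prove Theorems \ref{thm:B}, \ref{thm:A}, and \ref{thm:C}, in that order. A lemma from optimal transport is proved in the appendix.

\subsection*{Notation}
None of our statements depend on the choice of norms, so we use the supremum norm on $\RR^m$ and $\RR^n$. Balls are closed, cubes are parallel to the axes, and dyadic cubes are half-open. A cube $Q$ has side length $\ell(Q)$ and concentric dilates $\lambda Q$. Lebesgue measure on $\RR^m$ is denoted by $\vol$. We write
\[\gamma:=s/m,\qquad\delta:=D-n,\qquad\theta(Q):=\mu(Q)/\ell(Q)^s.\]
By McShane's theorem, $(m/s)$-H\"older maps on subsets of $\RR^m$ extend to $\RR^m$. We use two consequences of the monotonicity of $r\mapsto\mu(B(x,r))$. If $b\geq2$ is an integer and $Q_k(x)$ is the $b$-adic cube of side $b^{-k}$ containing $x$, then
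\begin{equation}\label{e:discrete}
\sum_{k\geq0}\theta(x,2^{-k})^{-p}\lesssim S_p(x),\qquad
\int_0^{b^{-k_0}}\theta(x,r)^{-p}\,\frac{dr}{r}\lesssim_b\sum_{k>k_0}\theta(Q_k(x))^{-p}.
\end{equation}

\part{Parameterizations}

\section{Drawing H\"older cubes by discarding walls}\label{s:elem}

The exponent in the next theorem is the one suggested by square packing \cite{BS23}. To handle unequal masses, we order the dyadic cubes of the domain as in Lebesgue's space-filling curve.

\begin{theorem}\label{t:elem}
Let $m\geq2$, and let $\nu$ be a Borel probability measure concentrated on a dyadic cube $Q_0\subseteq\RR^n$ of side $1$. If
\begin{equation}\label{e:rootsum}
\sum_{Q\subseteq Q_0\text{ dyadic}}\ell(Q)^\gamma\,\nu(Q)^{1-1/m}<\infty,
\end{equation}
then $\nu(\Gamma)>0$ for some $(m/s)$-H\"older $m$-cube $\Gamma$.
\end{theorem}

\begin{proof}
Assign to each dyadic $Q\subseteq Q_0$ a half-open interval $I_Q\subseteq[0,1)$ of length $\nu(Q)$, so that the intervals of the children of $Q$ partition $I_Q$. In the same way, assign to each dyadic $U\subseteq[0,1)^m$ an interval $J_U$ of length $\vol U$. Let $\Omega_Q$ be the union of the interiors of the maximal cubes $U$ with $J_U\subseteq I_Q$. Then $\vol\Omega_Q=\nu(Q)$, and $Q\mapsto\Omega_Q$ preserves inclusion and disjointness.

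In each generation, at most two intervals $J_U$ meet $I_Q$ without lying inside it. Hence there are at most $2^{m+1}$ maximal cubes of each size, and all have side at most $\nu(Q)^{1/m}$. Since $m\geq2$, summing a geometric series gives
\[\vol\{u\in\Omega_Q:\dist(u,\RR^m\setminus\Omega_Q)\leq\rho\}\leq\sum_{U\text{ maximal}}2m\rho\,\ell(U)^{m-1}\lesssim\rho\,\nu(Q)^{1-1/m}.\]
Let $A$ be the set of $u$ such that, for every $k\geq k_0$, there is a dyadic cube $Q^k(u)$ of side $2^{-k}$ with $B(u,2^{-k\gamma})\subseteq\Omega_{Q^k(u)}$. By \eqref{e:rootsum}, $\vol A\geq1/2$ if $k_0$ is large.

For $u\in A$, the cubes $Q^k(u)$ are nested. Let $f(u)$ be the common point of their closures. If $u,v\in A$ and $|u-v|\leq2^{-k\gamma}$ with $k\geq k_0$, then $Q^k(u)=Q^k(v)$, so $|f(u)-f(v)|\leq2^{-k}$. Thus $f$ is $(m/s)$-H\"older, and $f(A)$ lies in an $(m/s)$-H\"older $m$-cube $\Gamma$. For each $k$, the cubes $Q^k(u)$ with $u\in A$ have total $\nu$ measure at least $\vol A$ and lie within distance $2^{-k}$ of $\Gamma$. Since $\Gamma$ is compact, $\nu(\Gamma)\geq1/2$.
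\end{proof}

\section{Drawing H\"older cubes through homogeneous sets}\label{s:homsets}

Fix a Radon measure $\mu$ on $\RR^n$ and $n<D<\infty$. A dyadic cube $Q$ is \emph{near} a set $E$ if $5Q\cap E\neq\emptyset$.

\begin{definition}\label{d:homset}
A compact set $E$ is \emph{$D$-homogeneous for $\mu$} if there is $C_0$ with the following property. For every $\Lambda>1$, every sufficiently small dyadic cube $Q$ near $E$ satisfies
\begin{equation}\label{e:cubes}
0<\mu(R')\leq C_0\Big(\frac{\ell(R')}{\ell(R)}\Big)^D\mu(R)
\end{equation}
for all cubes $R\subseteq R'\subseteq15Q$ with $\ell(R)\geq\ell(Q)/\Lambda$.
\end{definition}

This property passes to compact subsets. For $Q$ and $R$ as in the definition, we have $\mu(15Q)\lesssim\mu(Q)$ and
\begin{equation}\label{e:Y}
Y_Q(R):=\Big(\frac{\ell(Q)}{\ell(R)}\Big)^D\frac{\mu(R)}{\mu(Q)}\geq c_0:=\frac{1}{15^DC_0}.
\end{equation}
Most subcubes are much heavier than \eqref{e:Y} requires. This fact will let us reach the endpoints in Theorems \ref{thm:A} and \ref{thm:B}.

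\begin{lemma}[self-improvement]\label{l:improve}
Let $E$ be $D$-homogeneous for $\mu$, and let $M,\varepsilon>0$. If $\Lambda$ is a sufficiently large power of $2$, then for all sufficiently small $Q$ near $E$, at most $\varepsilon\Lambda^n$ dyadic cubes $R\subseteq5Q$ of side $\ell(Q)/\Lambda$ have $Y_Q(R)\leq M$.
\end{lemma}

\begin{proof}
Choose an integer $h\geq1$ with $2^{h\delta}c_0>C_0M$, and write $\Lambda=2^j$. Let $P\subseteq5Q$ be a dyadic cube with $2^h\ell(Q)/\Lambda\leq\ell(P)\leq\ell(Q)$. Some dyadic $P'\subseteq P$ of side $2^{-h}\ell(P)$ has $\mu(P')\geq2^{-hn}\mu(P)$. Then $Y_Q(P')\geq2^{h\delta}Y_Q(P)>C_0M$. By \eqref{e:cubes}, $Y_Q(R)>M$ for every $R\subseteq P'$ of side $\ell(Q)/\Lambda$. Applying this every $h$ generations, we find that at most $(5\Lambda)^n(1-2^{-hn})^{\lfloor j/h\rfloor}$ cubes have $Y_Q(R)\leq M$.
\end{proof}

Here is the main result of Part I.

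\begin{theorem}[H\"older parameterization]\label{t:param}
Let $2\leq m<s<n$, let $D_*\leq D<\infty$, and let $p=p(D)$. Let $E$ be $D$-homogeneous for $\mu$, with $\mu(E)>0$. Suppose that $\theta(Q)\to\infty$ as $\ell(Q)\to0$, uniformly over cubes near $E$, and that
\begin{equation}\label{e:psum}
\sum_{Q\text{ near }E,\ \ell(Q)\leq\ell_0}\theta(Q)^{-p}\mu(Q)<\infty
\end{equation}
for some $\ell_0>0$. Then $\mu(E\cap\Gamma)>0$ for some $(m/s)$-H\"older $m$-cube $\Gamma$.
\end{theorem}

\section{Proof of Theorem \ref{t:param} (reusing the walls)}\label{s:random}

Put $q_0:=mp>1$. By \eqref{e:p}, the increasing function
\begin{equation}\label{e:kappa}
\kappa(q):=\delta(q-1)-q(\gamma-1)\quad\text{satisfies}\quad\kappa(q_0)=0.
\end{equation}
We will choose a large power of two $\Lambda$, and then an exponent $q\in(q_0,q_0+1]$. In this section, implicit constants depend only on $m,n,s,D,C_0$. In particular, \emph{they do not depend on $\Lambda$ or $q$}. Set
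\[r_k:=\Lambda^{-k},\qquad\rho_k:=r_k^\gamma,\qquad\beta:=p/q<1/m,\]
and let $\Delta_k$ be the family of dyadic cubes in $\RR^n$ of side $r_k$. We consider only $k$ so large that \eqref{e:cubes}, the estimates from Lemma \ref{l:improve}, and $\theta(Q)^\beta\geq2$ hold for all $Q\in\Delta_k$ near $E$. Define
\[a_k:=\sum_{Q\in\Delta_k\text{ near }E}\theta(Q)^{-p}\mu(Q)+\mu\{x:r_{k+1}\leq\dist(x,E)\leq5r_k\}.\]
The sets in the second term have bounded overlap, so $\sum_ka_k<\infty$ by \eqref{e:psum}.

\begin{definition}\label{d:config}
A \emph{configuration of level $k$} consists of the following data.
\begin{enumerate}
\item A map $F:\RR^m\to\RR^n$ with $\Lip F\leq r_k/\rho_k$.
\item Finitely many closed cubes $T\subseteq\RR^m$, called \emph{tiles}, with disjoint interiors and $\ell(T)\geq\rho_k$. Each tile has a \emph{label} $Q(T)\in\Delta_k$, which is near $E$ and satisfies $F(T)\subseteq3Q(T)$.
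\item For each label $Q$, a probability measure $\pi_Q$ on $3Q$, such that
\[\pi_Q\leq\frac{2\mu}{\mu(Q)}\quad\text{and}\quad\sum_Q\sigma(Q)\pi_Q\leq\mu,\quad\text{where }\sigma(Q):=\sum_{Q(T)=Q}\vol T.\]
\end{enumerate}
The \emph{weight} of a tile is $w(T):=\rho_k\ell(T)^{m-1}\leq\vol T$, and $w(Q)$ is the total weight of the tiles labeled $Q$. The \emph{volume} and \emph{energy} of the configuration are
\[V:=\sum_Q\sigma(Q),\qquad\Psi:=\sum_Qw(Q)^q\mu(Q)^{1-q}.\]
\end{definition}

Condition (3) implies $\sigma(Q)\leq\mu(3Q)\lesssim\mu(Q)$.

\begin{lemma}[refinement]\label{l:refine}
There exist $\Lambda$, $q$, and $L\geq1$ such that the following holds for all large $k$. For every configuration of level $k$, there is a configuration of level $k+1$, whose tiles lie in tiles of the first, such that
\[\sup|F'-F|\leq5r_k\quad\text{and}\quad V'-2L\Psi'\geq V-2L\Psi-3L^2a_k.\]
Here primes refer to the new configuration.
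\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:param}, assuming Lemma \ref{l:refine}]
Fix a large $k_0$. For each $Q\in\Delta_{k_0}$ that meets $E$, take one tile of volume $\mu(Q)$ with label $Q$, and let $\pi_Q=\mu(Q)^{-1}\mu\res Q$. This tile has side $\theta(Q)^{1/m}\rho_{k_0}\geq\rho_{k_0}$. Map it to the center of $Q$. If the tiles are placed far enough apart, this map extends to $\RR^m$ with Lipschitz constant at most $r_{k_0}/\rho_{k_0}$. We obtain a configuration with $V\geq\mu(E)$ and $\Psi=\sum\theta(Q)^{-q/m}\mu(Q)\leq a_{k_0}$.

Apply Lemma \ref{l:refine} repeatedly. Let $F_k$ be the maps and let $A_k$ be the unions of the tiles. If $k_0$ is large, then for all $k\geq k_0$,
\[\vol A_k\geq\mu(E)-2La_{k_0}-3L^2\sum_{j\geq k_0}a_j\geq\mu(E)/2.\]
The compact sets $A_k$ decrease to a set $A$ with $\vol A\geq\mu(E)/2$. The maps $F_k$ converge to a map $f$, and $\sup|f-F_k|\leq10r_k$. If $|u-v|\leq\rho_k$, then $|f(u)-f(v)|\leq21r_k$. Hence $f$ is $(m/s)$-H\"older on a cube containing $A$. Since labels are near $E$, we have $f(A)\subseteq E$.

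If a tile $T$ of level $k$ meets $A$, then $\pi_{Q(T)}$ is concentrated within distance $13r_k$ of $f(A)$. By condition (3), this neighborhood of $f(A)$ has $\mu$ measure at least $\vol A$. Letting $k\to\infty$ gives $\mu(f(A))\geq\vol A>0$.
\end{proof}

We will use the bounded differences inequality \cite{McD89}. Let $X$ be a function of finitely many independent random variables, and suppose that changing the $i$-th variable changes $X$ by at most $c_i$. Then
\begin{equation}\label{e:mcd}
\PP(|X-\EE X|\geq t)\leq2\exp\Big(-2t^2\Big/\sum c_i^2\Big),\quad\text{and so}\quad\EE|X-\EE X|^q\lesssim\Big(\sum c_i^2\Big)^{q/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:refine}]
We construct the new configuration at random, and show that for a suitable $L$,
\begin{equation}\label{e:goal}
\EE\Psi'\leq\tfrac12\Psi+La_k\quad\text{and}\quad\EE(V-V')\leq L(\Psi+a_k).
\end{equation}
Then $\EE(V'-2L\Psi')\geq V-2L\Psi-3L^2a_k$, so some outcome is as required.

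\medskip\noindent\textsc{Step 1.} \emph{The new map and tiles.}
For each label $Q$, put
\[\omega(Q):=\frac{w(Q)}{\mu(Q)}+\theta(Q)^{-\beta},\quad\text{so that}\quad\sum_Q\omega(Q)^q\mu(Q)\lesssim\Psi+a_k.\]
Divide each tile labeled $Q$ whose side exceeds $\lambda:=\theta(Q)^\beta\rho_k$ into congruent cubes with side in $[\lambda/2,\lambda]$, keeping the label. This preserves conditions (1)--(3). It adds at most $2\theta(Q)^{-\beta}\sigma(Q)$ to the total weight with label $Q$. From now on, tiles are those after this subdivision, while $\omega(Q)$ and $\Psi$ keep their original values. Since $\rho_k^m=\mu(Q)/\theta(Q)$ and $m\beta<1$, the tiles labeled $Q$ satisfy
\begin{equation}\label{e:tiles}
\sum_{Q(T)=Q}w(T)\lesssim\omega(Q)\mu(Q),\quad w(T)\leq\theta(Q)^{-\beta}\mu(Q),\quad\vol T\leq\theta(Q)^{m\beta-1}\mu(Q).
\end{equation}

Take independent random points $y_T$ with law $\pi_{Q(T)}$, one for each tile, and $\xi_v$ uniformly distributed in $[0,r_k]^n$, one for each $v\in\ZZ^m$. Define
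\[G(u):=F(u)+\sum_{v\in\ZZ^m}\xi_v\prod_{i=1}^m\big(1-|u_i/\rho_k-v_i|\big)_+.\]
At each $u$, the coefficients of the $\xi_v$ sum to $1$, and at most $2^m$ of them are nonzero. Thus $G(u)$ has a probability density bounded by $2^{mn}r_k^{-n}$. Also $\Lip G\leq(m+1)r_k/\rho_k$.

Let $F'=G$ outside the tiles. On a tile $T$, let
\[F':=(1-\phi)G+\phi\,y_T,\qquad\phi(u):=\min\Big\{1,\frac{\dist(u,\partial T)}{8\Lambda\rho_{k+1}}\Big\}.\]
On $T$ we have $|G-y_T|\leq4r_k$, and $F'(T)\subseteq5Q(T)$. It follows that $\sup|F'-F|\leq5r_k$ and
\[\Lip F'\leq\Big((m+1)\Lambda^{1-\gamma}+\frac12\Big)\frac{r_{k+1}}{\rho_{k+1}}\leq\frac{r_{k+1}}{\rho_{k+1}}\]
for large $\Lambda$, because $\gamma>1$.

Divide $T$ into $N^m$ congruent cubes, where $N=\lfloor\ell(T)/\rho_{k+1}\rfloor$. For large $\Lambda$, we have $N\geq\Lambda^\gamma-1>16\Lambda$. Call the cubes in the outer $8\Lambda$ layers \emph{wall cubes}. Their sides lie in $[\rho_{k+1},2\rho_{k+1})$. The union of the other cubes is a single cube, the \emph{core}, on which $F'=y_T$. The \emph{children} of $T$ are its wall cubes and its core. There are at most $16m\Lambda N^{m-1}$ wall cubes. So, with $w(T')=\rho_{k+1}\ell(T')^{m-1}$,
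\begin{equation}\label{e:children}
\sum_{T'\text{ child of }T}w(T')\leq(16m\Lambda+1)\rho_{k+1}\ell(T)^{m-1}\lesssim\Lambda^{1-\gamma}w(T).
\end{equation}
Label each child $T'$ by the cube $R\in\Delta_{k+1}$ that contains the image of its center under $F'$. Then $R\subseteq5Q(T)$ and $F'(T')\subseteq3R$. The new tiles will be a subfamily of the children.

\medskip\noindent\textsc{Step 2.} \emph{The energy.}
Fix a label $Q$, and abbreviate $\theta=\theta(Q)$ and $\omega=\omega(Q)$. Call the children of tiles labeled $Q$ the \emph{$Q$-children}. Let $\mathcal R_Q:=\{R\in\Delta_{k+1}:R\subseteq5Q\}$, and equip functions on $\mathcal R_Q$ with the norm
\[\|X\|:=\Big(\sum_{R\in\mathcal R_Q}|X(R)|^q\mu(R)^{1-q}\Big)^{1/q}.\]
Let $X_Q(R)$ be the total weight of the $Q$-children labeled $R$. Each $R$ belongs to at most $5^n$ families $\mathcal R_Q$. Hence, whichever children we keep,
\begin{equation}\label{e:psiX}
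\Psi'\lesssim\sum_Q\|X_Q\|^q.
\end{equation}

Fix $u$ in a tile $T$ labeled $Q$, and let $P_u(R):=\PP(F'(u)\in R)$. We claim that
\begin{equation}\label{e:Pu}
\|P_u\|^q\leq\eta(\Lambda)\,\Lambda^{\delta(q-1)}\mu(Q)^{1-q},
\end{equation}
where $\eta(\Lambda)>0$ is independent of $u,Q,k,q$ and tends to $0$ as $\Lambda\to\infty$.

To see this, put $t:=\max\{4(1-\phi(u))r_k,r_{k+1}\}$. If $F'(u)\in R$, then $y_T$ lies in the closed $t$-neighborhood $R^t$ of $R$. This is a cube in $15Q$ of side at most $3t$. Conditionally on $y_T$, the density bound for $G(u)$ shows that $F'(u)\in R$ with probability $\lesssim(r_{k+1}/t)^n$. (This is trivial if $t=r_{k+1}$.) Therefore $P_u(R)\lesssim(r_{k+1}/t)^n\pi_Q(R^t)$. Using either $\pi_Q\leq2\mu/\mu(Q)$ and \eqref{e:cubes}, or just $\pi_Q(R^t)\leq1$, we get
\[P_u(R)\lesssim\Big(\frac{\Lambda t}{r_k}\Big)^\delta\frac{\mu(R)}{\mu(Q)}\qquad\text{and}\qquad P_u(R)\lesssim\Big(\frac{r_k}{\Lambda t}\Big)^n.\]
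Since $\sum_RP_u(R)=1$, these give
\[\frac{\|P_u\|^q}{\Lambda^{\delta(q-1)}\mu(Q)^{1-q}}\lesssim\min\bigg\{\Big(\frac t{r_k}\Big)^{\delta(q-1)},\ \Big(\frac{r_k}t\Big)^{nq}\Lambda^{-n}\sum_{R\in\mathcal R_Q}Y_Q(R)^{1-q}\bigg\}.\]
Let $0<\varepsilon<1$. If $t\leq\varepsilon r_k$, the first entry is at most $\varepsilon^{\delta(q_0-1)}$. Otherwise, the second is $\lesssim\varepsilon^{-n(q_0+1)}\Lambda^{-n}\sum_RY_Q(R)^{1-q_0}$. This tends to $0$ as $\Lambda\to\infty$, by \eqref{e:Y} and Lemma \ref{l:improve}. Hence \eqref{e:Pu} holds.

Now $\EE X_Q=\sum w(T')P_{u(T')}$, where $T'$ runs over the $Q$-children and $u(T')$ is the center of $T'$. By the triangle inequality, \eqref{e:tiles}, \eqref{e:children}, and \eqref{e:Pu},
\begin{equation}\label{e:mean}
\|\EE X_Q\|^q\lesssim\eta(\Lambda)\Lambda^{\kappa(q)}\omega^q\mu(Q).
\end{equation}

Next we bound the fluctuation of $X_Q(R)$. For each random variable, let $c_i$ be the total weight of the $Q$-children whose labels depend on it. The variable $y_T$ affects only the children of $T$, whose total weight is $\lesssim w(T)\leq\theta^{-\beta}\mu(Q)$. The variable $\xi_v$ affects only wall cubes inside $B(\rho_kv,2\rho_k)$, whose total weight is at most $(4\rho_k)^m\lesssim\theta^{-\beta}\mu(Q)$. Each child is affected by at most $2^m+1$ variables, so $\sum c_i\lesssim\omega\mu(Q)$. Thus $\sum c_i^2\lesssim\theta^{-\beta}\omega\mu(Q)^2$. By \eqref{e:mcd}, \eqref{e:Y}, and the inequality of arithmetic and geometric means,
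\begin{equation}\label{e:fluct}
\begin{split}
\EE\|X_Q-\EE X_Q\|^q&\lesssim\Lambda^{n+D(q-1)}(\theta^{-p}\omega^q)^{1/2}\mu(Q)\\
&\leq\big(\eta(\Lambda)\omega^q+C_\Lambda\theta^{-p}\big)\mu(Q).
\end{split}
\end{equation}
Combining \eqref{e:psiX}, \eqref{e:mean}, and \eqref{e:fluct}, we obtain
\[\EE\Psi'\leq C\eta(\Lambda)\Lambda^{\kappa(q)}\Psi+C'_\Lambda a_k,\]
with $C$ independent of $\Lambda$ and $q$. Fix $\Lambda$ large enough for Step 1 and so that $C\eta(\Lambda)\leq1/4$. Then use \eqref{e:kappa} to fix $q>q_0$ with $\Lambda^{\kappa(q)}\leq2$. This gives the first inequality in \eqref{e:goal}.

\medskip\noindent\textsc{Step 3.} \emph{Bad labels.}
For $R\in\mathcal R_Q$, let $e_Q(R)$ be the total volume of the $Q$-children labeled $R$, minus $\sigma(Q)\pi_Q(R)$. Put $e_Q=0$ outside $\mathcal R_Q$. Note that $\sum_Re_Q(R)=0$. Let $\varepsilon_0=\varepsilon_0(\Lambda)>0$ be a constant to be fixed in Step 4. Call $Q$ \emph{good} if
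\[\sum_R|e_Q(R)|\leq\varepsilon_0\mu(Q),\]
and \emph{bad} otherwise.

Let $Z(R)$ be the total volume of the tiles $T$ labeled $Q$ with $y_T\in R$. Then $\EE Z(R)=\sigma(Q)\pi_Q(R)$. The core of $T$ is labeled by the cube containing $y_T$, and the volume of a wall cube is at most twice its weight. Hence
\[\sum_R|e_Q(R)|\leq C\omega\mu(Q)+\sum_R|Z(R)-\EE Z(R)|.\]
By \eqref{e:tiles}, $\sum_T(\vol T)^2\lesssim\theta^{m\beta-1}\mu(Q)^2$. So if $C\omega\leq\varepsilon_0/2$, then \eqref{e:mcd} shows that $Q$ is bad with probability at most $2(5\Lambda)^n\exp(-c\,\theta^{1-m\beta})$, where $c=c(\Lambda,\varepsilon_0)>0$. Recall that $m\beta<1$ and $\omega^q\geq\theta^{-p}$. Whether or not $C\omega\leq\varepsilon_0/2$, it follows that
\[\PP(Q\text{ is bad})\leq C(\Lambda,q,\varepsilon_0)\,\omega^q.\]
Discard all $Q$-children for every bad $Q$. Since $\sigma(Q)\lesssim\mu(Q)$, the expected volume lost is at most $C'(\Lambda,q,\varepsilon_0)(\Psi+a_k)$.

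\medskip\noindent\textsc{Step 4.} \emph{The new measures.}
Join two cubes of $\mathcal R_Q$ by an edge if their closures meet. This graph is connected, and $e_Q$ has sum zero. Routing $e_Q$ along a spanning tree, we find for each good $Q$ numbers $0\leq g_Q(R,R')\leq\varepsilon_0\mu(Q)$, nonzero only on edges, such that
\[\sum_{R'}\big(g_Q(R,R')-g_Q(R',R)\big)=e_Q(R).\]
Put $g:=\sum_{Q\text{ good}}g_Q$, $g^+(R):=\sum_{R'}g(R,R')$, and $g^-(R):=\sum_{R'}g(R',R)$. Here and below, $R$ and $R'$ range over $\bigcup_{Q\text{ good}}\mathcal R_Q$. By \eqref{e:Y}, $g^\pm(R)\lesssim\varepsilon_0\Lambda^D\mu(R)$. Fix $\varepsilon_0$ so small that $g^\pm(R)\leq\mu(R)/2$, and define
\[\nu_R:=\Big(1-\frac{g^-(R)}{\mu(R)}\Big)\mu\res R+\sum_{R'}\frac{g(R,R')}{\mu(R')}\,\mu\res R'.\]
Then $\nu_R\leq\mu\res3R$ and $\sum_R\nu_R\leq\mu$. Moreover,
\[\nu_R(\RR^n)=\mu(R)+\sum_{Q\text{ good}}e_Q(R)\in\big[\tfrac12\mu(R),\tfrac32\mu(R)\big].\]
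The remaining children labeled $R$ have total volume
\[\sum_{Q\text{ good}}\big(\sigma(Q)\pi_Q(R)+e_Q(R)\big)\leq\nu_R(\RR^n),\]
by condition (3) at level $k$. Therefore the measures $\pi_R:=\nu_R/\nu_R(\RR^n)$ satisfy condition (3) at level $k+1$.

Finally, discard the children whose label $R$ is not near $E$. Such an $R$ lies in $5Q$ for some $Q$ near $E$, and hence in $\{x:r_{k+1}\leq\dist(x,E)\leq5r_k\}$. So this loses volume at most $\frac32a_k$. The surviving children, with $F'$ and the measures $\pi_R$, form a configuration of level $k+1$. Together with Step 3, this proves the second inequality in \eqref{e:goal}.
\end{proof}

\part{Geometry of measures}

\section{Dini conditions (Proof of Theorem \ref{thm:B})}\label{s:B}

We first pass from homogeneous points to homogeneous sets.

\begin{lemma}\label{l:uniform}
Let $n<D<\infty$. The set $H_D(\mu)$ is Borel. Every Borel subset of it with positive measure contains a compact set of positive measure that is $D$-homogeneous for $\mu$.
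\end{lemma}

\begin{proof}
For fixed $C,\Lambda,r_0$, the points of $\spt\mu$ that satisfy the condition in Definition \ref{d:H} form a closed set, because the inequality $|y-x|<r$ is strict. It suffices to consider integer values of $C$, $\Lambda$, and $1/r_0$. So $H_D(\mu)$ is Borel.

Given a subset of positive measure, pass to a bounded subset of positive measure on which one value of $C$ works. For each integer $\Lambda$, remove a set of very small measure so that one value of $r_0$ works. Let $E$ be a compact subset of positive measure of what remains. For $Q,R,R'$ as in Definition \ref{d:homset}, let $y$ be the center of $R$. Then $B(y,\ell(R)/3)\subseteq R$ and $R'\subseteq B(y,\ell(R'))$. Also $|y-x|<r:=16\ell(Q)$ for some $x\in E$, and in particular $\mu(B(y,r))>0$. Now \eqref{e:cubes} follows from \eqref{e:hom}, with $48\Lambda$ in place of $\Lambda$ and $C_0=3^DC$.
\end{proof}

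The exponent $1/m$ requires no doubling. We use the density theorem for Radon measures \cite[Corollary 2.14]{Mat95}, which holds for any norm on $\RR^n$.

\begin{lemma}\label{l:nodouble}
Let $m\geq2$, and let $K$ be a compact set of positive measure on which $S_{1/m}$ is bounded. Then $\mu(K\cap\Gamma)>0$ for some $(m/s)$-H\"older $m$-cube $\Gamma$.
\end{lemma}

\begin{proof}
After restricting $\mu$ to a large ball, we may assume that it is finite. By the density theorem, there are $c>0$ and a compact set $E\subseteq K$ of positive measure, inside a dyadic cube of side $1$, such that
\[\mu(K\cap B(x,r))\geq c\,\mu(B(x,r))>0\quad\text{for all }x\in E\text{ and }r>0.\]
Let $Q$ be a dyadic cube of side $r\leq1$ that meets $E$. Choose $x_Q\in Q\cap E$ and put $B_i=B(x_Q,ir)$. As $\mu$ is finite, there is a least $i\geq1$ with $\mu(B_{i+1})\leq2\mu(B_i)$. For this $i$, we have $\mu(B_i)\geq2^{i-1}\mu(Q)$. Since $B(y,r)\subseteq B_{i+1}$ for $y\in B_i$,
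\[\int_{K\cap B_i}\mu(B(y,r))^{-1/m}\,d\mu(y)\gtrsim\mu(B_i)^{1-1/m}\gtrsim2^{i(1-1/m)}\mu(Q)^{1-1/m}.\]
For fixed $i$ and $r$, a point lies in $B(x_Q,ir)$ for at most $(2i+3)^n$ cubes $Q$. Because $m\geq2$, the series $\sum_i(2i+3)^n2^{-i(1-1/m)}$ converges. Hence
\[r^\gamma\sum_{\ell(Q)=r,\ Q\cap E\neq\emptyset}\mu(Q)^{1-1/m}\lesssim\int_K\theta(y,r)^{-1/m}\,d\mu(y).\]
Sum over $r=2^{-k}$ and use \eqref{e:discrete}. We find that Theorem \ref{t:elem} applies to $\nu=\mu(E)^{-1}\mu\res E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $p=p(D)$. Choose a countable union of $(m/s)$-H\"older $m$-cubes outside of which $\mu$ is singular to such cubes; see the proof of \cite[Proposition A.2]{BV19}. If the theorem fails, then there is a compact set $K\subseteq H_D(\mu)$ of positive measure on which $S_p$ is bounded, and which meets every $(m/s)$-H\"older $m$-cube in a null set. If $D=\infty$ or $s=m$, then $p=1/m$ and this contradicts Lemma \ref{l:nodouble}.

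Suppose that $D<\infty$ and $s>m$. By Lemma \ref{l:uniform}, we may assume that $K$ is $D$-homogeneous for $\mu$. By Egorov's theorem, there is a compact set $E\subseteq K$ of positive measure on which
\[\frac{\mu(K\cap B(x,2^{-k}))}{\mu(B(x,2^{-k}))}\to1\quad\text{and}\quad\theta(x,2^{-k})\to\infty\]
uniformly. Let $Q$ be a small dyadic cube near $E$, of side $r$, and take $x\in E\cap5Q$. By \eqref{e:cubes}, $\mu(B(y,r))$ is comparable to $\mu(Q)$ for all $y\in7Q$. Thus $\theta(Q)\to\infty$ uniformly. Also $\mu(K\cap7Q)\geq\mu(K\cap B(x,r))\gtrsim\mu(Q)$, so
\[\theta(Q)^{-p}\mu(Q)\lesssim\int_{K\cap7Q}\theta(y,r)^{-p}\,d\mu(y).\]
Summing over $Q$ and using \eqref{e:discrete} gives \eqref{e:psum}. Theorem \ref{t:param} now contradicts the choice of $K$.
\end{proof}

\section{Points of positive lower density (Proof of Theorem \ref{thm:A})}\label{s:A}

At homogeneous points, positive lower density improves to a Dini condition. For $n<D<\infty$, put
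\[p_0(D):=\frac{D-n}{D-s}\in(0,1).\]
When $m\geq2$ and $D\geq D_*$, this exponent is related to the one in Theorem \ref{thm:B} by
\begin{equation}\label{e:cross}
\frac1{p(D)}-\frac1{p_0(D)}=m-1-\frac{n-m}{D-n}.
\end{equation}
The right side is zero at $D=D_*$ and positive for $D>D_*$. This is the source of the threshold. As in \cite{AM16}, the lower density bound will let us control a sum over disjoint cubes that miss a set by their total mass.

\begin{proposition}\label{p:auto}
Let $n<D<\infty$. Then $S_{p_0(D)}(x)<\infty$ at $\mu$-almost every $x\in H_D(\mu)$ with $\liminf_{r\downarrow0}\theta(x,r)>0$.
\end{proposition}

\begin{proof}
Write $p=p_0(D)$. By Lemma \ref{l:uniform}, it suffices to show that $S_p<\infty$ almost everywhere on any set $E$ that is $D$-homogeneous for $\mu$ and satisfies $\theta(x,r)\geq c>0$ for all $x\in E$ and $r\leq1$.

Put $h(Q):=\theta(Q)^{-p}\mu(Q)=\mu(Q)^{1-p}\ell(Q)^{sp}$. Let $\Lambda$ be a large power of $2$, and let $\Delta_k$ be the dyadic cubes of side $\Lambda^{-k}$. Note that $D(1-p)+sp=n$. By Lemma \ref{l:improve}, we can fix $\Lambda$ and $k_0$ so that every $Q\in\Delta_k$ meeting $E$, with $k\geq k_0$, satisfies
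\begin{equation}\label{e:expand}
\sum_{R\in\Delta_{k+1},\,R\subseteq Q}h(R)=h(Q)\,\Lambda^{-n}\sum_RY_Q(R)^{1-p}\geq2h(Q).
\end{equation}
By \eqref{e:cubes} and the density bound on $E$, both $\theta(Q)$ and $\theta(R)$ are bounded below for these cubes. Thus $h(Q)\leq C\mu(Q)$ and $h(R)\leq C\mu(R)$, with $C$ independent of $k$.

Let $u_k$ be the sum of $h(Q)$ over the cubes $Q\in\Delta_k$ that meet $E$. Let $v_k$ be the sum of $h(R)$ over their subcubes $R\in\Delta_{k+1}$ that miss $E$. The sequence $u_k$ is bounded. The cubes counted in the sums $v_k$, for all $k\geq k_0$, are pairwise disjoint and lie in a bounded set. So $\sum v_k<\infty$. By \eqref{e:expand}, $2u_k\leq u_{k+1}+v_k$. Summing this inequality gives
\[\sum_{k=k_0}^Nu_k\leq u_{N+1}+\sum_{k\geq k_0}v_k,\]
and hence $\sum u_k<\infty$. If $Q_k(x)\in\Delta_k$ contains $x$, then $\int_E\theta(Q_k(x))^{-p}\,d\mu(x)\leq u_k$. The conclusion follows from \eqref{e:discrete}.
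\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The part with zero lower density is singular by Theorem \ref{t:BV}(1). For the other part, note that $H_D(\mu)$ increases with $D$. If $m\geq2$, we may therefore take $D=D_*$. Then $p_0(D)=p(D)$ by \eqref{e:cross}, so Proposition \ref{p:auto} and Theorem \ref{thm:B} finish the proof.

If $m=1$, we may take $D>n$. Since $p_0(D)<1$, Proposition \ref{p:auto} gives $S_1<\infty$ at almost every point in question. Taking $y=x$ in Definition \ref{d:H} gives the doubling condition in Theorem \ref{t:BV}(2), and that theorem applies.
\end{proof}

\section{Homogeneous measures of critical dimension (Proof of Theorem \ref{thm:C})}\label{s:C}

Fix $n<D<\infty$ and $a>0$, and let $b$ be a large multiple of $3$. In this section, $r_k=b^{-k}$ and $\rho_k=r_k^\gamma$, and constants may depend on $b$. The cubes of generation $k$ are the $b$-adic cubes in $\RR^n$ of side $r_k$. The children of a cube are indexed by $\{0,\dots,b-1\}^n$. Call a child \emph{central} if all of its $n$ digits are congruent to $1$ modulo $3$. There are $(b/3)^n$ central children, and none touches the boundary of its parent.

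Give mass $1$ to each cube of generation $0$. Suppose that $Q$ has generation $k$ and that $\mu(Q)$ is defined. Give each child the mass $b^{-D}\mu(Q)$, and distribute the remainder $(1-b^{-\delta})\mu(Q)$ as follows.
\begin{itemize}
\item If $\theta(Q)\leq(k+1)^a$, give all of it to one central child.
\item If $\theta(Q)>(k+1)^a$, share it equally among the central children.
\end{itemize}
A random branch chosen according to these proportions almost surely passes through infinitely many central children. Its limit then lies in the interior of each of its cubes. So there is a Radon measure $\mu$ with the prescribed masses. Giving all boundary children the same proportion is the usual way to obtain doubling; compare \cite{GKS10,BS23}.

\begin{lemma}\label{l:example}
Let $0<p<p_0(D)$ and $a>1/p$. If $b$ is large enough, then $\mu$ is $D$-homogeneous, $S_p<\infty$ $\mu$-almost everywhere, and
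\begin{equation}\label{e:upper}
\theta(Q)\leq b^s(k+1)^a\quad\text{for every cube $Q$ of generation $k$.}
\end{equation}
\end{lemma}

\begin{proof}
Touching cubes of the same generation have masses within a factor $b^D$ of each other. This is clear for siblings. Otherwise both are noncentral, so their masses have the same ratio as those of their parents, and we argue by induction. In addition, a descendant of $Q$ after $l$ generations has mass at least $b^{-Dl}\mu(Q)$. These two facts give \eqref{e:hom} for $t'\leq1$. Since $\mu(B(y,t))$ is comparable to $t^n$ for $t\geq1$, it holds for all radii.

Under the second rule, each child receives a proportion at most $b^{-D}+(3/b)^n\leq b^{-s}$, so $\theta$ does not increase. Under the first rule, $\theta$ increases by a factor at most $b^s$. Now \eqref{e:upper} follows by induction.

Regard a cube of generation $0$ as a probability space, and put $X_k(x)=\theta(Q_k(x))^{-p}$. Where the first rule applies, the conditional expectation of $X_{k+1}/X_k$ is at most
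\[b^{-\delta}b^{(D-s)p}+(2b^{-s})^p.\]
This is at most $1/2$ for large $b$, because $p<p_0(D)$. Where the second rule applies, $X_{k+1}\leq b^{(D-s)p}(k+1)^{-ap}$. Thus $\EE X_{k+1}\leq\frac12\EE X_k+C(k+1)^{-ap}$. As $ap>1$, we get $\sum\EE X_k<\infty$. By \eqref{e:discrete}, $S_p<\infty$ almost everywhere.
\end{proof}

\begin{lemma}\label{l:singular}
Suppose that $a<m-(s-m)/\delta$. If $b$ is large enough, then $\mu$ is singular to $(m/s)$-H\"older $m$-cubes.
\end{lemma}

\begin{proof}
The hypothesis says that $a/m+(\gamma-1)/\delta<1$. Choose $\lambda>1/\delta$ and $\varepsilon>0$ with
\[\tau:=a/m+\lambda(\gamma-1+\varepsilon)<1.\]
Take $b$ so large that $b^\varepsilon\geq3/2$ and \eqref{e:upper} holds. For $k\geq2$, write $l=\lceil\lambda\log_bk\rceil$ and $j=k+l$.

\medskip\noindent\textsc{Step 1.} \emph{Sets of small mass.}
Let $K_k$ be the set of real numbers whose $b$-adic digits in places $k+1,\dots,j$ are all incongruent to $1$ modulo $3$. It occupies a proportion $(2/3)^l$ of each interval of generation $k$. Define
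\[\varphi_k(t):=(3/2)^l\int_0^t\mathbf 1_{K_k},\qquad\Phi_k(x):=(\varphi_k(x_1),\dots,\varphi_k(x_n)).\]
Then $\Lip\Phi_k\leq(3/2)^l$ and $|\Phi_k(x)-x|\leq r_k$. Moreover, $\Phi_k$ is locally constant outside the closed set $Z_k$ of points with at least one coordinate in $\overline{K_k}$.

The set $Z_k$ is the closure of a union of cubes of generation $j$, each reached by noncentral steps in generations $k+1,\dots,j$. Inside a cube $Q$ of generation $k$, these cubes have total mass at most $b^{-\delta l}\mu(Q)\leq k^{-\lambda\delta}\mu(Q)$. Let $Z_k^+$ be the closed $2r_j$-neighborhood of $Z_k$. Touching cubes have comparable masses and $\lambda\delta>1$, so
\begin{equation}\label{e:thin}
\sum_k\mu(Z_k^+\cap B)<\infty\quad\text{for every ball }B.
\end{equation}

\medskip\noindent\textsc{Step 2.} \emph{Their preimages are large.}
Suppose that $\mu$ charges an $(m/s)$-H\"older $m$-cube, and take $f$ and $A_0$ from Proposition \ref{p:ac}. By \eqref{e:thin} and the Borel--Cantelli lemma, there is a Borel set $A_1\subseteq A_0$ of positive volume such that $f(A_1)\cap Z_k^+=\emptyset$ for all large $k$. By the Lebesgue density theorem, there is a Borel set $A\subseteq A_1$ of positive volume such that $\vol(U\cap A_1)\geq\frac12\vol U$ for every sufficiently small dyadic cube $U$ that meets $A$.

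By \eqref{e:upper}, $\vol(A_0\cap f^{-1}(B(y,3r_k)))\lesssim k^a\rho_k^m$ for all $y\in\RR^n$. Choose a power of two $\ell_k$, comparable to $k^{a/m}\rho_k$, such that this volume is always at most $\ell_k^m/4$.

Let $f_j(u)$ be the average of $f$ over $B(u,\rho_j)$. Then $|f_j-f|\leq r_j$ and $\Lip f_j\lesssim r_j/\rho_j$. Put $h:=\Phi_k\circ f_j$ and $W_k:=f_j^{-1}(Z_k)$. We have $|h-f|\leq2r_k$, and $\nabla h=0$ outside $W_k$.

Let $k$ be large, let $U$ be a dyadic cube of side $\ell_k$ that meets $A$, and let $h_U$ be the mean of $h$ over $U$. On at least a quarter of $U$, we have $|f-h_U|>3r_k$, and hence $|h-h_U|>r_k$. By the Poincar\'e inequality,
\[r_k\vol U\lesssim\int_U|h-h_U|\lesssim\ell_k\int_U|\nabla h|\lesssim\ell_k\Big(\frac32\Big)^l\frac{r_j}{\rho_j}\vol(U\cap W_k).\]
Therefore
\begin{equation}\label{e:waste}
\frac{\vol(U\cap W_k)}{\vol U}\gtrsim k^{-a/m}b^{-l(\gamma-1+\varepsilon)}\gtrsim k^{-\tau}.
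\end{equation}

\medskip\noindent\textsc{Step 3.} \emph{Iteration.}
If $\dist(u,W_k)\leq\rho_j$, then $f(u)\in Z_k^+$, so $u\notin A$. Let $N_k$ be the union of the dyadic cubes of side $\ell_k$ that meet $A$. Put $k'=k+\lceil C\log k\rceil$, where $C$ is so large that $\ell_{k'}\leq\rho_j\leq\ell_k$ for all large $k$. Then $N_{k'}\subseteq N_k\setminus W_k$. By \eqref{e:waste},
\[\vol N_{k'}\leq(1-ck^{-\tau})\vol N_k.\]
Define a sequence by $k_{i+1}=k_i'$, starting from a large $k_1$. Then
\[\sum_ik_i^{-\tau}\gtrsim\sum_{k\geq k_1}\frac{k^{-\tau}}{\log k}=\infty.\]
Thus $\vol N_{k_i}\to0$. This contradicts $\vol A>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{e:cross}, $p(D)<p_0(D)$. Decreasing $p$ strengthens the conclusion, so we may assume that $p(D)<p<p_0(D)$. Choose $a$ with $1/p<a<1/p(D)$. For large $b$, Lemmas \ref{l:example} and \ref{l:singular} both apply.
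\end{proof}

\begin{remark}\label{r:strict}
Let $2\leq m<s$ and $D=D_*$. Then $p_0(D)>1/m$, so we may take $a=m$ and $1/m<p<p_0(D)$ in Lemma \ref{l:example}. The resulting measure is carried by $(m/s)$-H\"older $m$-cubes, by Theorem \ref{thm:A}. However, $S_{1/m}=\infty$ at every point, by \eqref{e:upper}. Thus Theorems \ref{thm:A} and \ref{thm:B} apply to measures beyond the reach of Lemma \ref{l:nodouble}.
\end{remark}

\appendix

\section{Absolutely continuous parameterizations}

A H\"older map might cover a set of positive $\mu$ measure using only a null set of its domain. McCann's displacement interpolation \cite{McC97} lets us avoid this. We use Brenier's theorem \cite{Bre91} in the following form. Every Borel probability measure on $[0,1]^m$ is the image of Lebesgue measure on $[0,1]^m$ under a Borel map $T$ that satisfies $\langle T(u)-T(v),u-v\rangle\geq0$ for all $u,v$ in a set of full measure.

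\begin{proposition}\label{p:ac}
Suppose that $\mu(\Gamma)>0$ for an $(m/s)$-H\"older $m$-cube $\Gamma$. Then there exist a map $f:\RR^m\to\RR^n$ with $|f(u)-f(v)|\leq|u-v|^{m/s}$, a compact set $A_0\subseteq\RR^m$ of positive volume, and a constant $C$ such that
\[\vol(A_0\cap f^{-1}(B))\leq C\mu(B)\quad\text{for all Borel sets }B\subseteq\RR^n.\]
\end{proposition}

\begin{proof}
Write $\Gamma=g([0,1]^m)$, where $g$ is $(m/s)$-H\"older. Choosing the lexicographically least preimage gives a Borel right inverse of $g$. Hence there is a probability measure $\nu$ on $[0,1]^m$ with $g_*\nu=\mu(\Gamma)^{-1}\mu\res\Gamma$. Take $T$ for $\nu$ as above, and put $S(u)=u+T(u)$. On a set $\Omega$ of full measure, the Euclidean norm satisfies
\[\|S(u)-S(v)\|_2^2\geq\|u-v\|_2^2+\|T(u)-T(v)\|_2^2.\]
So $S|_\Omega$ is injective, and both $S^{-1}$ and $T\circ S^{-1}$ are Lipschitz on $S(\Omega)$.

Since $S^{-1}$ is Lipschitz, the measure $\sigma:=S_*(\vol\res\Omega)$ is absolutely continuous. Choose a compact set $A_0$ of positive volume on which its density is bounded below by a positive constant. Let $f$ be an $(m/s)$-H\"older extension of $g\circ T\circ S^{-1}$ to $\RR^m$. Then $f_*\sigma=g_*\nu$, which gives the stated inequality. A dilation of the domain makes the H\"older constant at most $1$.
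\end{proof}

\end{document}
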